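\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Hypothesis testing under an information budget:\\
A formula for every pair of distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

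\begin{document}
\maketitle

\begin{abstract}
Each of $n$ users holds one sample, and the users write on a shared blackboard in order to test a
null distribution $q$ against an alternative $p$. How much information about their samples must they
reveal under the null? This quantity underlies many communication and streaming lower bounds. It has
been bounded when the likelihood ratio is bounded, and was recently determined for Bernoulli
distributions. We determine it for every pair $(p,q)$, every number of users, and every miss
probability, up to absolute constant factors in the information and in the number of users. At
constant error, the answer is the value of a fractional knapsack: each symbol offers its contribution
to the squared Hellinger distance, at a price set by a tail probability of the likelihood ratio. One
round of messages is optimal among fully interactive protocols. When users are unlimited, a single
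likelihood-ratio threshold reduces every pair to a Bernoulli pair with only a constant-factor loss.
As an application, for $\delta\le1$ and a wide range of $n$, detecting a one-sparse mean of size
$\delta$ in $d$-dimensional Gaussian noise takes
$\Theta\big(d(\delta^{-2}+\log n)e^{-\delta\sqrt{2\log n}}\big)$ bits in expectation under the null.
\end{abstract}

\section{Introduction}

Many lower bounds for distributed estimation, multiparty communication, and streaming are proved in
two steps~\cite{BJKS04,Jay09,Sha14,BGMNW16,GHPS26}. A direct-sum argument first isolates one
coordinate of a high-dimensional problem. What remains is a simple hypothesis test: $n$ users hold
i.i.d.\ samples from $q$ or from $p$, and must decide which by writing on a blackboard. The second
step is to bound the \emph{information cost} of this test, that is, the mutual information between
the samples and the blackboard. The cost is measured under the null $q$, since this is the law of
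almost every coordinate. This paper is about the second step.

The standard tool for it is the distributed data processing inequality of Braverman, Garg, Ma,
Nguyen, and Woodruff~\cite{BGMNW16}. If $p\le c\,q$, it shows that the cost is $\Omega(1/(c\eta))$,
where $\eta$ is a strong data processing constant of the pair. The constant $\eta$ must be estimated
separately for each pair, the bound deteriorates as $c$ grows, and even Gaussians have to be truncated
before it applies. Recently, Kazemi and Jog~\cite{KJ26} obtained tight bounds for the \emph{coin
problem}, in which $p$ and $q$ are Bernoulli.\footnote{We could consult only excerpts of~\cite{KJ26},
and none of our proofs depends on it. To our knowledge, it also gives a variational description and
partial bounds for general discrete pairs, and its protocols use noisy binary channels. We claim
neither a variational description at constant error nor the use of noise as new.} For general pairs,
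we know of no explicit answer.

\paragraph{The information--sample tradeoff}
An answer for general pairs has to depend on $n$. With more users, it becomes possible to wait for a
sample with an extreme likelihood ratio, and announcing such a sample costs very little under the
null. For two Gaussians, the cost even tends to zero as $n\to\infty$. We therefore ask:
\begin{quotation}
\begin{center}
\noindent\it For arbitrary $p$ and $q$, how many users are needed if they may reveal $r$ nats each,
on average?
\end{center}
\end{quotation}
Denote this number by $n^*(r)$. We state the answer here for a finite alphabet and constant error.
Let $L_x=p_x/q_x$, and give the symbol $x$ the price
\[
\sigma_x=\log\frac{e}{p\{y:L_y\ge L_x\}}\quad\text{if }L_x>1,
\qquad
\sigma_x=\log\frac{e}{q\{y:L_y\le L_x\}}\quad\text{if }L_x<1 .
\]
Symbols with $L_x=1$ play no role. We prove that, with absolute constants,
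\begin{equation}\label{eq:intro}
\frac{1}{n^*(r)}\;\asymp\;
\max\Big\{\sum_x z_x\big(\sqrt{p_x}-\sqrt{q_x}\big)^2\;:\;
\sum_x z_x\,q_x\,\sigma_x\le r,\ \ 0\le z_x\le1\Big\}.
\end{equation}
The right side is a fractional knapsack, so it can be evaluated by sorting. The lower bound holds for
all interactive protocols, and the upper bound uses one round and one channel.

Theorem~\ref{thm:main} extends~\eqref{eq:intro} to arbitrary measurable spaces and to every miss
probability $\beta\le1/10$. At constant error, it is known that interactive protocols can be reduced
to single-user channels~\cite{Jay09,BGMNW16}. We give a reduction that is tight for all $\beta$.
Skewed divergences, which we use for this purpose, also govern the sample complexity of testing with
unequal errors~\cite{PJL24b,KPJ25}.

\paragraph{Reduction to the coin problem}
When messages come from a fixed alphabet, it is classical that likelihood-ratio thresholds are
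optimal~\cite{Tsi93}. However, one threshold may retain only a $1/\log$ fraction of the divergence,
and logarithmically many are needed to retain a constant fraction~\cite{BNOP21,PJL24a}. Since coins
are now understood, it is natural to ask whether the same loss occurs for information:
\begin{quotation}
\begin{center}
\noindent\it Does the information cost grow if every user first turns its sample into a coin by
thresholding the likelihood ratio?
\end{center}
\end{quotation}
We show that, when users are unlimited, the best threshold loses only an absolute constant
(Corollary~\ref{cor:unlimited}).

\paragraph{Planted coordinates}
Now let each user hold $d$ independent coordinates, one of which may have law $p$ instead of $q$. This
is the hide-and-seek problem of~\cite{Sha14}, and it is the core of sparse mean
estimation~\cite{BGMNW16}. Our formula gives upper and lower bounds on its communication complexity
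for every $(p,q)$. For $q=N(0,1)$ and $p=N(\delta,1)$, the bounds match over a wide range of $n$. The
familiar rate $d/\delta^2$ is correct when $\log n\lesssim\delta^{-2}$, and beyond this point the
complexity decreases with $n$. For instance, $\sqrt d$ users need
$\Theta(d\log d\cdot e^{-\delta\sqrt{\log d}})$ bits when $\delta$ is a constant, which is sublinear
in $d$.

\paragraph{Our contributions}
\begin{enumerate}
\item (Optimal tradeoff.) We characterize the number of users needed under an information budget, for
every pair, every budget, and every miss probability, at a fixed false-alarm level
(Theorem~\ref{thm:main}).
\item (Unlimited users.) We give a closed form for the information cost, show that one threshold
attains it, and show that it does not depend on the false-alarm level
(Corollary~\ref{cor:unlimited} and Lemma~\ref{lem:boost}).
\item (Communication.) We bound the cost in bits of detecting a planted coordinate, and obtain
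matching bounds for Gaussians (Theorem~\ref{thm:planted} and Corollary~\ref{cor:gauss}).
\item (Technical result.) We determine, up to constants, the largest divergence that a channel can
preserve at a given mutual information (Theorem~\ref{thm:single}).
\end{enumerate}
Section~\ref{sec:prelim} sets up the model and defines the knapsack. Section~\ref{sec:single} treats a
single channel, Section~\ref{sec:testing} treats interactive protocols, and Section~\ref{sec:planted}
treats planted coordinates. Two calculations are postponed to the appendices.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
Logarithms are natural, and $\log_+=\max\{\log,0\}$. The letters $c,C$ denote positive absolute
constants that may change between occurrences, and $\lesssim,\gtrsim,\asymp$ hide such constants.

We fix distinct probability measures $p,q$ on a measurable space $\cX$, and let
$L=dp/dq\in[0,\infty]$ be the ratio of their densities with respect to $p+q$. We write $p(a)$ for
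$\int a\,dp$. A \emph{test} is a measurable function $w:\cX\to[0,1]$. A \emph{channel} $W(y|x)$ has a
countable output set, and $Wq$ is its output law on input $q$. We let $I_q(W)$ be the mutual
information between its input and its output when the input has law $q$.

Throughout, $\beta\in(0,1/10]$ and $\tau=\log(1/\beta)$.

\subsection{Definitions and basic facts}

For $\ell\ge0$ put $\bar\ell=(\ell+\beta)/(1+\beta)$. We use the functions
\[
h(u)=u-1-\log u,\qquad f(\ell)=h(\bar\ell),\qquad
\phi(u)=\frac{u^2}{1+|u|},\qquad \psi(\ell)=\log_+\frac{1}{10(\ell+\beta)} .
\]
The function $f$ is nonnegative, decreases on $[0,1]$, and increases on $[1,\infty)$. The function
$\phi$ is convex, and $\phi(ku)\le k^2\phi(u)$ for $k\ge1$. Hence
$\phi(u_1+\dots+u_k)\le k\sum_i\phi(u_i)$.

\begin{definition}[Skewed divergence and gain]
Let $D_\beta(p,q)=\KL\big(q\,\big\|\,\frac{p+\beta q}{1+\beta}\big)$. The \emph{gain measure} is
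\[
dG=f(L)\,dq+\frac{\I\{L=\infty\}}{1+\beta}\,dp .
\]
\end{definition}
Since $\E_q[\bar L-1]=-p\{L=\infty\}/(1+\beta)$, we have
\begin{equation}\label{eq:mass}
G(\cX)=\E_q[-\log\bar L]=D_\beta(p,q)\le\log(1+1/\beta).
\end{equation}
The next lemma is proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:compare}
For all $\ell\ge0$, we have $\frac13\phi(\ell-1)\le f(\ell)\le22\phi(\ell-1)+\psi(\ell)$. For
$\ell\ge1$, we have $f(\ell)\le\phi(\ell-1)=(\ell-1)^2/\ell$.
\end{lemma}

For a bounded function $a\ge0$, let $\Ent(a)=q(a\log a)-q(a)\log q(a)$.

\begin{fact}[Standard properties of entropy; see~\cite{PW25}]\label{fact:ent}\leavevmode
\begin{enumerate}
\item $I_q(W)=\sum_y\Ent(W(y|\cdot))=\sum_yWq(y)\,\KL(R_y\|q)$, where $R_y$ is the conditional law of
the input given the output $y$.
\item $\Ent$ is positively homogeneous and countably subadditive. For every $s>0$, we have
$\Ent(a)\le\E_q[a\log(a/s)-a+s]$.
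\item (Donsker--Varadhan.) $\E_RV\le\KL(R\|q)+\log\E_qe^V$.
\item If $X_1,\dots,X_n$ are independent, then $\sum_iI(X_i;Y)\le I(X_1,\dots,X_n;Y)$.
\end{enumerate}
\end{fact}

\subsection{Testing under an information budget}

\begin{definition}[Blackboard protocol]
User $i\in\{1,\dots,n\}$ holds a sample $X_i$ and private randomness, and all users see a public seed
$\omega$. At each of finitely many steps, the seed and the current board select a user. That user
appends a symbol from a countable set, chosen as a function of everything it knows. The final board is
the transcript $\Pi$, and the decision is a function of $(\omega,\Pi)$.

The protocol \emph{solves} the testing problem if it rejects the null with probability at most $1/10$
when the $X_i$ are i.i.d.\ from $q$, and accepts the null with probability at most $\beta$ when they
are i.i.d.\ from $p$. Its \emph{cost} is $I(X_1,\dots,X_n;\Pi\mid\omega)$ under $q$.
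\end{definition}
Let $\IC(n)$ be the infimum of the costs of protocols that solve the problem with $n$ users, and let
$\IC=\inf_n\IC(n)$. Let $n^*(r)$ be the least $n$ for which some such protocol has cost at most $nr$.

\begin{fact}[Rectangle property~\cite{BJKS04}]\label{fact:rect}
For each fixed seed there are functions $a_i\ge0$ such that
$\P(\Pi=\pi\mid x_1,\dots,x_n)=\prod_ia_i(\pi,x_i)$.
\end{fact}

\begin{definition}[Price]
Let $\sigma(x)=\log(e/T(x))$, where
\[
T(x)=\begin{cases}p\{L\ge L(x)\}&\text{if }L(x)>1,\\ q\{L\le L(x)\}&\text{if }L(x)<1,\\
1&\text{if }L(x)=1.\end{cases}
\]
\end{definition}
On each side of $1$, the function $T$ is a p-value: for every $t\in[0,1]$,
\begin{equation}\label{eq:pvalue}
p\{L>1,\ T\le t\}\le t,\qquad q\{L<1,\ T\le t\}\le t .
\end{equation}
In particular, $T>0$ almost everywhere under both $p$ and $q$. Since $\int_0^1t^{-3/4}dt=4$ and
$dq\le dp$ on $\{L>1\}$, it also follows that
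\begin{equation}\label{eq:moment}
\int_{\{L>1\}}e^{3\sigma/4}\,dp\le4e^{3/4},\qquad \E_qe^{3\sigma/4}\le20 .
\end{equation}

\begin{definition}[Value of a budget]\label{def:F}
For $r>0$, let $F(r)=K(r)+S(r)$, where
\begin{align*}
K(r)&=\sup\Big\{\int z\,dG\;:\;z:\cX\to[0,1],\ \int z\,\sigma\,dq\le r\Big\},\\
S(r)&=\sup\Big\{\min\{1,r/q(w)\}\cdot\psi\big(1-p(w)\big)\;:\;w\text{ a test with }q(w)\le1/2\Big\}.
\end{align*}
\end{definition}
Both $K$ and $S$ are nondecreasing, and both $K(r)/r$ and $S(r)/r$ are nonincreasing. Moreover,
$K(r)>0$ and $F(r)\lesssim\tau$.

\begin{remark}[When the knapsack is the whole answer]\label{rem:S}
The term $S$ accounts for pairs that a single sample can nearly separate. It vanishes when
$\beta=1/10$, because then $\psi\equiv0$. It also vanishes for all $\beta$ when $\dtv(p,q)\le2/5$,
because then $1-p(w)\ge1/10$ whenever $q(w)\le1/2$. For $\beta=1/10$, Lemma~\ref{lem:compare} gives
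$f(L)\asymp\phi(L-1)\asymp(\sqrt L-1)^2$, so $F(r)$ is comparable to the right side
of~\eqref{eq:intro}.
\end{remark}

\section{Data processing under an information budget}\label{sec:single}

\subsection{Main result}

\begin{theorem}[Divergence preserved at a given mutual information]\label{thm:single}
Let $r>0$.
\begin{enumerate}[label=(\roman*)]
\item Some channel $W$ satisfies $I_q(W)\le r$ and $D_\beta(Wp,Wq)\ge F(r)/120$.
\item Every channel $W$ satisfies $D_\beta(Wp,Wq)\le C\,F(r)\,\big(1+I_q(W)/r\big)$.
\end{enumerate}
\end{theorem}

For part (i), we cut the likelihood-ratio axis into dyadic bands and give each band its own output
symbol. This device comes from the quantizers of~\cite{BNOP21,PJL24a}. Here the bands are dyadic in
tail probability, each is announced only with some probability, and announcements of large ratios are
hidden among false ones. The false announcements are what allow the price on $\{L>1\}$ to be computed
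from $p$ rather than from the smaller measure $q$.

For part (ii), we split $\cX$ according to the ratio of gain to price. The efficient part has small
total gain, and ordinary data processing handles it. On the remaining part, the likelihood ratio has
light tails, and a transport inequality bounds the contribution by the mutual information.

\subsection{Construction of the channel}

The following lemma lets us design the output symbols one at a time.

\begin{lemma}\label{lem:glue}
Let $a_1,a_2,\dots$ be nonnegative functions with $a:=\sum_ja_j\le1/2$. Let $W$ output $j\ge1$ with
probability $a_j(x)$, and output $0$ otherwise. Then
\[
I_q(W)\le3\sum_j\Ent(a_j),\qquad
D_\beta(Wp,Wq)\ge\sum_{j:\,q(a_j)>0}q(a_j)\,f\Big(\frac{p(a_j)}{q(a_j)}\Big).
\]
\end{lemma}
\begin{proof}
The second bound follows from~\eqref{eq:mass} by dropping nonnegative terms.

For the first, $\log u\le u-1$ gives $\Ent(1-a)\le\Var_q(a)/q(1-a)\le2\Var_q(a)$. Since $t\log t$ has
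second derivative at least $2$ on $(0,1/2]$, we have $\Var_q(a)\le\Ent(a)\le\sum_j\Ent(a_j)$. Now use
Fact~\ref{fact:ent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}(i)]
Let $z$ be feasible for $K(r)$, and let $w$ be feasible for $S(r)$. We construct three channels, each
with $I_q\le r$. Put $\epsilon_j=2^{-j-1}$ for $j\ge1$.

\paragraph{Channel 1: large ratios}
Let $U$ be uniform on $[0,1]$, and set
\[
b_j(x)=\P\Big(p\{L>L(x)\}+U\,p\{L=L(x)\}\in(2^{-j-1},2^{-j}]\Big).
\]
The randomized quantile in this display is uniform when $x\sim p$. Thus $p(b_j)=\epsilon_j$ and
$\sum_jb_j\le1$.

The sets $E_j=\{L>1,\ 2^{-j}<T\le2^{1-j}\}$ partition $\{L>1\}$ up to a null set. If $x\in E_j$ and
$L(x')<L(x)$, then $p\{L>L(x')\}\ge T(x)>2^{-j}$, so $b_j(x')=0$. Therefore
\begin{equation}\label{eq:rho}
\rho_j:=q(b_j)/p(b_j)\le1/L(x)\qquad\text{for all }x\in E_j .
\end{equation}
Let $m_j=\int_{E_j}z\,dp$, which is at most $2^{1-j}$ by~\eqref{eq:pvalue}. Define
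\[
a_j=2^{j-3}m_j\,(b_j+\epsilon_j).
\]
Then $\sum_ja_j\le\frac14(1+\frac12)<\frac12$. Also, $p(a_j)=m_j/8$ and
$q(a_j)=(1+\rho_j)m_j/16$. We ignore the indices with $m_j=0$.

By Lemma~\ref{lem:compare} and~\eqref{eq:rho}, we have $dG\le(1-1/L)^2dp\le(1-\rho_j)^2dp$ on $E_j$.
Using the same lemma again,
\[
q(a_j)f\Big(\frac{p(a_j)}{q(a_j)}\Big)\ge\frac{(p(a_j)-q(a_j))^2}{3\,p(a_j)}
=\frac{(1-\rho_j)^2m_j}{96}\ge\frac1{96}\int_{E_j}z\,dG .
\]

We next bound the entropy. The map $b\mapsto(b+\epsilon_j)\log(1+b/\epsilon_j)-b$ is convex, vanishes
at $0$, and is at most $\log(1+1/\epsilon_j)$ at $1$. Fact~\ref{fact:ent} with $s=\epsilon_j$
therefore gives $\Ent(b_j+\epsilon_j)\le q(b_j)\log(1+2^{j+1})$. On $E_j$ we have
$\sigma\ge1+(j-1)\log2$, so $\log(1+2^{j+1})\le3\sigma$. By~\eqref{eq:rho}, we have
$\rho_j\,dp\le dq$ on $E_j$. Hence
\[
\Ent(a_j)\le\frac{\rho_jm_j}{16}\log(1+2^{j+1})\le\frac3{16}\int_{E_j}z\,\sigma\,dq .
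\]
Lemma~\ref{lem:glue} yields a channel with $I_q\le r$ and
$D_\beta\ge\frac1{96}\int_{\{L>1\}}z\,dG$.

\paragraph{Channel 2: small ratios}
Now define $b_j$ from the quantile $q\{L<L(x)\}+U\,q\{L=L(x)\}$, so that $q(b_j)=\epsilon_j$. Let
$E_j=\{L<1,\ 2^{-j}<T\le2^{1-j}\}$. As before, $b_j$ vanishes outside $\{L\le L(x)\}$ for each
$x\in E_j$, and so $p(b_j)/q(b_j)\le L(x)$.

Let $m_j=\int_{E_j}z\,dq\le2^{1-j}$ and $a_j=2^{j-2}m_jb_j$. Then $\sum_ja_j\le1/2$ and
$q(a_j)=m_j/8$. Since $f$ decreases on $[0,1]$,
\[
q(a_j)f\Big(\frac{p(a_j)}{q(a_j)}\Big)\ge\frac18\int_{E_j}z\,dG .
\]
Since $b_j\log b_j\le0$,
\[
\Ent(a_j)\le\frac{m_j}8\log\frac1{\epsilon_j}\le\frac14\int_{E_j}z\,\sigma\,dq .
\]
This gives a channel with $I_q\le r$ and $D_\beta\ge\frac18\int_{\{L<1\}}z\,dG$.

\paragraph{Channel 3: the test $w$}
Let $\theta=\min\{1,r/q(w)\}$ and $s=\psi(1-p(w))$. We may assume that $s>0$. Use the single function
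$a_1=\frac\theta4(1-w)$. Fact~\ref{fact:ent} gives $\Ent(1-w)\le q(w)$, so $I_q\le r$.

We have $q(a_1)\ge\theta/8$, and the ratio $\ell=p(a_1)/q(a_1)$ is at most $2(1-p(w))$. Thus
$\bar\ell\le e^{-s}/5$ and $f(\ell)\ge s+\log5-1\ge s$. This gives $D_\beta\ge\theta s/8$.

\medskip
The measure $G$ gives no mass to $\{L=1\}$. So the best of the three channels has
$D_\beta\ge\frac1{112}\big(\int z\,dG+\theta s\big)$. Choosing $z$ and $w$ nearly optimal finishes the
proof.
\end{proof}

\subsection{A transport inequality}

We use the method of Bobkov and G\"otze~\cite{BG99}, which passes from moment generating functions to
transport inequalities. The point specific to our setting is that tails under $p$ control the large
values of $L$.

\begin{lemma}\label{lem:transport}
Let $\lambda>0$, and let $B\subseteq\{L<\infty\}$ be a set on which $\phi(L-1)\le\lambda\sigma$. Put
$V=(L-1)\I_B$. Then every probability measure $R$ with $\KL(R\|q)<\infty$ satisfies
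\[
\phi(\E_RV-\E_qV)\le C\lambda\,\KL(R\|q).
\]
\end{lemma}
\begin{proof}
Write $V=V_1+V_2$, with $V_1=V\I\{|V|\le1\}$ and $V_2=V\I\{V>1\}$. The hypothesis gives
$V_1^2\le2\lambda\sigma$ and $V_2\le2\lambda\sigma$. Let
$M_i(\theta)=\log\E_qe^{\theta(V_i-\E_qV_i)}$. We claim that, for an absolute constant $C_0\ge2$,
\begin{equation}\label{eq:mgf}
M_i(\theta)\le C_0\lambda\theta^2\qquad\text{whenever }|\theta|\le1/(4\lambda),\ i\in\{1,2\}.
\end{equation}
From $\log u\le u-1$ and Taylor's theorem,
\begin{equation}\label{eq:taylor}
M_i(\theta)\le\E_q\big[e^{\theta V_i}-1-\theta V_i\big]
\le\tfrac12\theta^2\,\E_q\big[V_i^2e^{|\theta V_i|}\big].
\end{equation}

For $i=2$, we have $V_2\,dq\le\I\{L>1\}\,dp$ and $|\theta V_2|\le\sigma/2$. The last expectation
in~\eqref{eq:taylor} is therefore at most $2\lambda\int_{\{L>1\}}\sigma e^{\sigma/2}dp$, which is
$O(\lambda)$ by~\eqref{eq:moment}.

For $i=1$, we have
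$|\theta V_1|\le\lambda\theta^2+V_1^2/(4\lambda)\le\lambda\theta^2+\sigma/2$. If
$\lambda\theta^2\le1$, then~\eqref{eq:taylor} gives
$M_1(\theta)\le e\lambda\theta^2\,\E_q[\sigma e^{\sigma/2}]$. If $\lambda\theta^2>1$, then directly
\[
M_1(\theta)\le2\lambda\theta^2+\log\E_qe^{\sigma/2}+\tfrac12\E_q\sigma .
\]
In both cases~\eqref{eq:moment} gives $M_1(\theta)\lesssim\lambda\theta^2$. This
proves~\eqref{eq:mgf}.

Let $\Delta_i=\E_RV_i-\E_qV_i$, and take $\theta=\Delta_i/\big(2C_0\lambda(1+|\Delta_i|)\big)$. This
value lies in the range of~\eqref{eq:mgf}. The Donsker--Varadhan inequality gives
\[
\KL(R\|q)\ge\theta\Delta_i-C_0\lambda\theta^2\ge\frac{\phi(\Delta_i)}{4C_0\lambda}.
\]
Finally, $\phi(\Delta_1+\Delta_2)\le2\phi(\Delta_1)+2\phi(\Delta_2)$.
\end{proof}

\subsection{Proof of the converse}

\begin{proof}[Proof of Theorem~\ref{thm:single}(ii)]
We may assume that $\iota:=I_q(W)$ is finite. Set
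\[
\lambda=2K(r)/r,\qquad A=\{L=\infty\}\cup\{f(L)>\lambda\sigma\}.
\]
Then $\int_A\sigma\,dq\le r$. Otherwise, a multiple of $\I_A$ would have price exactly $r$ and gain at
least $\lambda r>K(r)$. Consequently,
\begin{equation}\label{eq:GA}
G(A)\le K(r).
\end{equation}

Let $\hat\phi(u,v)=u^2/(v+|u|)$ for $v\ge0$, with $\hat\phi(0,0)=0$. This function is convex and
positively homogeneous, and it equals $v\phi(u/v)$ when $v>0$. For $Wq(y)>0$, put
$\ell_y=Wp(y)/Wq(y)$. Lemma~\ref{lem:compare} gives $D_\beta(Wp,Wq)\le22\Phi+\Upsilon$, where
\[
\Phi=\sum_y\hat\phi\big(Wp(y)-Wq(y),Wq(y)\big),\qquad
\Upsilon=\sum_{y:\,Wq(y)>0}Wq(y)\,\psi(\ell_y).
\]

\paragraph{Bounding $\Phi$}
Let $\mu$ be the restriction of $p-q$ to $A$, and let $V=(L-1)\I_{A^c}$. Then
$d(p-q)=d\mu+V\,dq$ and $\E_qV=-\mu(\cX)$. So
\[
Wp(y)-Wq(y)=W\mu(y)-\mu(\cX)\,Wq(y)+Wq(y)\,(\E_{R_y}V-\E_qV),
\]
where the last term is zero if $Wq(y)=0$.

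By Jensen's inequality, Lemma~\ref{lem:compare}, and~\eqref{eq:GA},
\[
\sum_y\hat\phi\big(W\mu(y),Wq(y)\big)\le\int_A\phi(L-1)\,dq+p\{L=\infty\}\le3K(r).
\]
The same bound for a channel with one output gives $\phi(\mu(\cX))\le3K(r)$. On $A^c$ we have
$\phi(L-1)\le3\lambda\sigma$, so Lemma~\ref{lem:transport} and Fact~\ref{fact:ent} give
\[
\sum_yWq(y)\,\phi(\E_{R_y}V-\E_qV)\le C\lambda\iota .
\]
Combining the three terms,
\begin{equation}\label{eq:Phi}
\Phi\lesssim K(r)+\lambda\iota\lesssim K(r)(1+\iota/r).
\end{equation}

\paragraph{Bounding $\Upsilon$}
Fix $y$ with $Wq(y)>0$ and $s:=\psi(\ell_y)>0$, so that $\ell_y+\beta=e^{-s}/10$. Write
$v=W(y|\cdot)/Wq(y)$ and $k=\KL(R_y\|q)$. Then $dR_y=v\,dq$ and $\ell_y=p(v)\ge\E_{R_y}L$.

\emph{Case 1: $k\ge0.07$.} By Markov's inequality, $L+\beta<0.4e^{-s}$ with $R_y$-probability at least
$3/4$. On this event,
\[
f(L)\ge h(0.4e^{-s})=s+\log2.5-1+0.4e^{-s}\ge s/2 .
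\]
The Donsker--Varadhan inequality and~\eqref{eq:moment} give
$\E_{R_y}\sigma\le\frac43(k+\log20)\lesssim k$. Since $f(L)\le\lambda\sigma$ on $A^c$, we obtain
\[
s\le\tfrac83\,\E_{R_y}f(L)\le\tfrac83\,\E_{R_y}[f(L)\I_A]+C\lambda k .
\]

\emph{Case 2: $k<0.07$.} Let $E=\{v\le1/2\}$. We have $k=\E_q[v\log v-v+1]\ge0.15\,q(E)$, so
$q(E)\le7k\le1/2$. Thus $\I_E$ is feasible for $S(r)$. Markov's inequality gives
$1-p(E)\le2\ell_y$, and hence
\[
s-\log2\le\psi(1-p(E))\le S(r)\max\{1,q(E)/r\}\le S(r)(1+7k/r).
\]
Also, $\log2\le2\phi(\ell_y-1)$, because $\ell_y<1/10$.

Both bounds on $s$ are sums of nonnegative terms. We add them and average over $y$, using
$\sum_yWq(y)R_y=q$. This gives
\[
\Upsilon\le\tfrac83G(A)+C\lambda\iota+2\Phi+S(r)(1+7\iota/r).
\]
Together with~\eqref{eq:GA} and~\eqref{eq:Phi}, this proves the claim.
\end{proof}

\section{Simple binary hypothesis testing}\label{sec:testing}

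\begin{theorem}[Optimal information--sample tradeoff]\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all $p\ne q$, $r>0$,
$\beta\in(0,1/10]$, and $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $nF(r)\ge C\tau$, the problem is solved at cost at most $nr$ by a protocol in which each user
passes its sample once through the same channel.
\item If any blackboard protocol solves the problem with $n$ users at cost at most $nr$, then
$nF(r)\ge c\tau$.
\end{enumerate}
In particular,
\[
n^*(r)\asymp\frac{\log(1/\beta)}{F(r)} .
\]
\end{theorem}
The last statement follows from (i) and (ii), since $F(r)\lesssim\tau$.

\begin{remark}
Inequality~\eqref{eq:moment} gives $\E_q\sigma\le4$, so $K(4)=D_\beta(p,q)$. Thus a constant number
of nats per user already attains the unconstrained sample complexity, up to a constant. No constant
number of message symbols does so for all pairs~\cite{PJL24a}.
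\end{remark}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Each user applies the channel $W$ of Theorem~\ref{thm:single}(i), so the cost is at most $nr$. Let
$D=D_\beta(Wp,Wq)$. With $C=9600$, we have $nD\ge80\tau$.

Let $\ell_i$ be the likelihood ratio of the $i$th output, and put $Z_i=-\log\bar\ell_i$, with
$Z_i=-\infty$ when $\ell_i=\infty$. We accept the null if $\sum_iZ_i\ge\tau$.

The map $\ell\mapsto\ell/\bar\ell$ is concave and increasing, and $\E_q\ell_i\le1$. Hence
$\E_pe^{Z_i}=\E_q[\ell_i/\bar\ell_i]\le1$. By Markov's inequality, the miss probability is at most
$e^{-\tau}=\beta$.

Under $q$, we have $\E Z_i=D$ and $Z_i\le\tau+0.1$. The elementary inequality
$e^{-z}-1+z\ge z^2/(2+\max\{z,0\})$ gives
\[
\E Z_i^2\le(\tau+2.1)\,\E f(\ell_i)\le2\tau D .
\]
By Chebyshev's inequality, the false-alarm probability is at most
$2n\tau D/(nD/2)^2\le1/10$.
\end{proof}

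\subsection{Lower bound}

Fix a protocol. For each seed, let $W_i$ be the channel from $X_i$ to $\Pi$ obtained by drawing all
other samples from $q$. The next lemma plays the role of Jayram's Hellinger
inequality~\cite{Jay09,BGMNW16}, but it retains the factor $\log(1/\beta)$.

\begin{lemma}\label{lem:interactive}
If the protocol solves the testing problem, then
$\Delta:=\E_\omega\sum_iD_\beta(W_ip,W_iq)\ge\tau/70$.
\end{lemma}
\begin{proof}
Probabilities and expectations are under $q$ unless indicated otherwise, and they include the seed. In
the notation of Fact~\ref{fact:rect}, let $\ell_i=p(a_i(\Pi,\cdot))/q(a_i(\Pi,\cdot))$. This is the
likelihood ratio of $W_ip$ to $W_iq$ at $\Pi$. Define
\[
\Lambda=\prod_i\ell_i,\qquad \Lambda'=\prod_i\bar\ell_i,\qquad Z=\sum_if(\ell_i).
\]
By the rectangle property, $\Lambda$ is the likelihood ratio of the transcript when all samples come
from $p$. Likewise, $\Lambda'$ is the likelihood ratio when they all come from
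$(p+\beta q)/(1+\beta)$, so $\E\Lambda'\le1$. By~\eqref{eq:mass}, we have
$\E[-\log\Lambda']=\Delta$ and $\E Z\le\Delta$. Therefore
\begin{equation}\label{eq:twoDelta}
\E\big[Z+h(\Lambda')\big]\le2\Delta .
\end{equation}

We have $\P(\text{accept},\ \Lambda>2\beta)\le\P_p(\text{accept})/(2\beta)\le1/2$, while
$\P(\text{accept})\ge0.9$. Thus $\P(\Lambda\le2\beta)\ge0.4$. We claim that
\begin{equation}\label{eq:pointwise}
Z+h(\Lambda')\ge0.075\,\tau\qquad\text{on the event }\{\Lambda\le2\beta\}.
\end{equation}
Given this, \eqref{eq:twoDelta} yields $\Delta\ge0.015\tau$, as required.

To prove the claim, note that $\log\frac1{2\beta}\ge0.69\tau$, and that $h(e^{-s})\ge s/4$ for
$s\ge0.69$. If some $\ell_i<\beta$, then $\bar\ell_i\le2\beta$, so $Z\ge h(2\beta)\ge0.17\tau$.

Suppose instead that every $\ell_i\ge\beta$. The function
$g(\ell)=\log\bar\ell-\frac{\log\ell}{1+\beta}$ satisfies $g(1)=0$ and
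$g'(\ell)=\frac\beta\ell f'(\ell)$. Since $f'(\ell)$ has the sign of $\ell-1$, it follows that
$g\le f$ on $[\beta,\infty)$. Summing over $i$,
\[
\log\Lambda'\le\frac{\log\Lambda}{1+\beta}+Z\le-0.6\tau+Z .
\]
So either $Z\ge0.3\tau$ or $\Lambda'\le e^{-0.3\tau}$. In the second case,
$h(\Lambda')\ge0.075\tau$, because $0.3\tau\ge0.69$. This proves~\eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Fact~\ref{fact:ent}, $\E_\omega\sum_iI_q(W_i)$ is at most the cost of the protocol, and hence at
most $nr$. Lemma~\ref{lem:interactive} and Theorem~\ref{thm:single}(ii) give
\[
\frac{\tau}{70}\le CF(r)\,\E_\omega\sum_i\Big(1+\frac{I_q(W_i)}r\Big)\le2C\,nF(r).\qedhere
\]
\end{proof}

\subsection{Consequences}

The ratio $f(L)/\sigma$ is the \emph{efficiency} of a point, and we take it to be infinite on
$\{L=\infty\}$. Let $\Gamma(\lambda)$ be the gain of the set of points with efficiency at least
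$\lambda$. Then
\begin{equation}\label{eq:Gamma}
\min\{\Gamma(\lambda),\lambda r\}\le K(r)\le\Gamma(\lambda)+\lambda r .
\end{equation}
For the lower bound, let $z$ be the largest feasible multiple of the indicator of that set. For the
upper bound, note that $dG\le\lambda\sigma\,dq$ outside it.

\begin{corollary}[Cost with $n$ users]\label{cor:finite}
Suppose that $S\equiv0$, as in Remark~\ref{rem:S}, and let $\lambda>0$. If
$n\Gamma(\lambda)\ge C\tau$, then $\IC(n)\le C\tau/\lambda$. If $n\Gamma(\lambda)\le c\tau$, then
$\IC(n)\ge c\tau/\lambda$.
\end{corollary}
\begin{proof}
For the first claim, use~\eqref{eq:Gamma} and Theorem~\ref{thm:main}(i) with $r=C\tau/(\lambda n)$.
For the second, Theorem~\ref{thm:main}(ii) and~\eqref{eq:Gamma} give
$n\Gamma(\lambda)+\lambda nr\gtrsim\tau$ for every $r>\IC(n)/n$.
\end{proof}

A \emph{threshold test} equals $1$ on $\{L>t\}$, equals $0$ on $\{L<t\}$, and is constant on
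$\{L=t\}$, for some $t$. For a test $w$, let $\IC_w$ be the value of $\IC$ for the alternative
$\Ber(p(w))$ and the null $\Ber(q(w))$. We take $\IC_w=\infty$ if the two coincide.

\begin{corollary}[Unlimited users; one threshold suffices]\label{cor:unlimited}
Define
\[
\kappa=\operatorname*{ess\,sup}_{p+q}\frac{f(L)}{\sigma}
+\sup_{w:\,q(w)\le1/2}\frac{\psi(1-p(w))}{q(w)}\;\in(0,\infty],
\]
with $0/0=0$. Then
\[
\IC\;\asymp\;\frac{\log(1/\beta)}{\kappa}\;\asymp\;\inf_{w\text{ a threshold test}}\IC_w .
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives $\IC\asymp\inf_r r\,n^*(r)\asymp\tau/\sup_r(F(r)/r)$. As $r\downarrow0$,
the ratios $K(r)/r$ and $S(r)/r$ increase to the two terms of $\kappa$; for $K$ this follows
from~\eqref{eq:Gamma}. This proves the first relation.

For the second, each user may replace $X_i$ by a $\Ber(w(X_i))$ bit, so $\IC\le\IC_w$ by data
processing. It remains to show that $\sup_w\kappa_w\ge\kappa/2$, where $\kappa_w$ is the value of
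$\kappa$ for the corresponding pair of coins.

Let $x$ satisfy $T(x)>0$. If $L(x)>1$, take $w=\I\{L\ge L(x)\}$. The symbol $1$ then has likelihood
ratio at least $L(x)$ and price $\sigma(x)$. If $L(x)<1$, take $w=\I\{L>L(x)\}$. The symbol $0$ then
has likelihood ratio at most $L(x)$ and price $\sigma(x)$. In either case, $\kappa_w$ is at least the
efficiency of $x$. So $\sup_w\kappa_w$ dominates the first term of $\kappa$.

By the Neyman--Pearson lemma, the supremum in the second term may be restricted to threshold tests.
For such a test, the same ratio occurs in $\kappa_w$, through the test that outputs the bit. So
$\sup_w\kappa_w$ dominates the second term as well.
\end{proof}

\begin{example}[Coins]
Let $p=\Ber(a)$ and $q=\Ber(b)$ with $0<b<a$, and let $\beta=1/10$. This is the setting
of~\cite{KJ26}. Corollary~\ref{cor:unlimited} gives
\[
\frac1{\IC}\asymp\frac{(a-b)^2}{ab\log(e/a)}+\frac{(a-b)^2}{(1-b)^2\log(e/(1-b))}.
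\]
For $a=1/2$ and $b\to0$, we get $\IC\asymp b$. By contrast, a single user who reveals its bit already
pays about $b\log(1/b)$.
\end{example}

The false-alarm level can be lowered without changing the order of the cost. Given a protocol that
solves the problem, run it on successive blocks of fresh users with fresh seeds, and treat each
decision as a vote. Stop and accept the null as soon as the votes for the null lead by two. Reject the
null if this has not happened after $B$ blocks.

\begin{lemma}\label{lem:boost}
This procedure has miss probability at most $\beta$ and false-alarm probability at most
$4(0.64)^B$. Under $q$, it runs at most $12$ blocks in expectation, so its cost is at most $12$ times
that of the given protocol.
\end{lemma}
\begin{proof}
Under $p$, the lead is a random walk that moves up with probability at most $\beta$. It ever reaches
$2$ with probability at most $(\beta/(1-\beta))^2\le\beta$.

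Under $q$, surviving $b$ blocks requires at least $(b-1)/2$ wrong votes. This has probability at most
$2^b10^{-(b-1)/2}\le4(0.64)^b$. Summing over $b\ge0$ bounds the expected number of blocks, and the
chain rule bounds the cost.
\end{proof}

\section{Detecting a planted coordinate}\label{sec:planted}

In this section, $\beta=1/10$ and $d\ge3$. Each of $n$ users holds a vector in $\cX^d$, and all $nd$
entries are independent. Under the null, every entry has law $q$. Under the $j$th alternative, the
entries in coordinate $j$ have law $p$ instead. A protocol must err with probability at most $1/10$
under the null and under each alternative. Messages are drawn from prefix-free sets of binary strings.
Let $\CC(n,d)$ be the infimum of the expected number of bits written under the null.

We use the following channel simulation theorem. Its discrete version is due to Harsha, Jain,
McAllester, and Radhakrishnan~\cite{HJMR10}.

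\begin{fact}[Li and El Gamal~\cite{LE18}]\label{fact:sim}
Let $(X,Y)$ have finite mutual information $J$, in bits. Using shared randomness independent of $X$, a
sender who knows $X$ can send a prefix-free message of expected length at most $J+\log_2(J+1)+5$, from
which a receiver produces $Y$ with the correct conditional law given $X$.
\end{fact}

\begin{theorem}\label{thm:planted}
For all $p\ne q$ and all $n$ with $\IC(n)<\infty$,
\[
\CC(n,d)\ge d\cdot\IC(n),\qquad
\CC\big(\lceil Cn\log d\rceil,d\big)\lesssim d\cdot\IC(n)+n\log d .
\]
\end{theorem}
\begin{proof}
The lower bound is the usual direct-sum argument~\cite{BJKS04,BGMNW16}. Let $X^{(j)}$ collect the
entries in coordinate $j$. Users who hold scalar samples can place them in coordinate $j$, and fill
the other coordinates privately from $q$. This solves the scalar problem at cost
$I(X^{(j)};\Pi\mid\omega)$. By Fact~\ref{fact:ent}, these $d$ costs sum to at most
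$H(\Pi\mid\omega)$, which is at most the expected number of bits.

For the upper bound, let $r=\IC(n)/n+1/d$. By Theorem~\ref{thm:main}, there is a channel $W$ with
$I_q(W)\le r$ that solves the scalar problem with $n'=O(n)$ users. We run the procedure of
Lemma~\ref{lem:boost} on all coordinates in parallel, with $B=O(\log d)$ chosen so that
$4(0.64)^B\le1/(10d)$. We reject the null if some coordinate survives. Both error bounds follow from
that lemma.

Suppose that $m$ coordinates are still active when a block begins. Each user in the block must convey
the output of $W^{\otimes m}$. It first sends one bit to say whether any of its active entries lies in
$\{L=\infty\}$. If so, it sends the output using an arbitrary prefix-free code; this never happens
under the null. If not, it uses Fact~\ref{fact:sim} for the input law $q^{\otimes m}$. The simulation
is exact under the alternatives too, because $p$ restricted to $\{L<\infty\}$ is absolutely continuous
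with respect to $q$.

Under the null, each such user writes $O(1+mr)$ bits in expectation. By Lemma~\ref{lem:boost}, the
values of $m$ sum over the blocks to at most $12d$ in expectation. The total is
$O(n'B+n'dr)=O(n\log d+d\cdot\IC(n))$.
\end{proof}

\begin{corollary}[One-sparse Gaussian mean]\label{cor:gauss}
Let $q=N(0,1)$ and $p=N(\delta,1)$ with $0<\delta\le1$, and put
\[
M(n)=(\delta^{-2}+\log n)\,e^{-\delta\sqrt{2\log n}} .
\]
\begin{enumerate}[label=(\roman*)]
\item If $n\ge C\delta^{-2}$, then $\IC(n)\asymp M(n)$.
\item If $n\ge C\delta^{-2}\log d$, $\log n\ge(\log\log d)^2$, and $n\le d\,M(n)$, then
$\CC(n,d)\asymp d\,M(n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is proved in Appendix~\ref{app:gauss}. The lower bound in (ii) then follows from
Theorem~\ref{thm:planted}.

For the upper bound, apply that theorem with $n_0=\lfloor n/(C'\log d)\rfloor$ in place of $n$, for a
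large constant $C'$. Part (i) applies to $n_0$ if $C$ is large enough. Moreover,
\[
\sqrt{2\log n}-\sqrt{2\log n_0}\le\frac{2\log(n/n_0)}{\sqrt{2\log n}}=O(1),
\]
so $M(n_0)\lesssim M(n)$. Thus $\CC(n,d)\lesssim d\,M(n)+n\lesssim d\,M(n)$.
\end{proof}

\section{Discussion}

The information cost of a distributed simple test is determined, up to constants, by the tails of the
likelihood ratio. This replaces the bounded-ratio assumption and the case-by-case estimation of data
processing constants with one explicit calculation. It also identifies when truncating the likelihood
ratio hides a real saving: once there are enough users to observe rare extreme samples, protocols can
exploit them.

Three questions remain. First, our tradeoff between users and information is for a fixed false-alarm
level. Lemma~\ref{lem:boost} reaches any level $\alpha$ at the same order of cost, but it uses
$O(\log(1/\alpha))$ times as many users, and we do not know the exact three-way tradeoff. This is also
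why the two bounds in Theorem~\ref{thm:planted} differ by a factor of $\log d$ in the number of users.
Second, we constrain the information under one hypothesis at a time, and have not determined which
pairs of costs under $q$ and $p$ can be attained together. Third, our protocols need not have small
memory, and it would be useful to have an equally explicit formula for streaming algorithms.

\appendix

\section{The Gaussian pair: Proof of Corollary~\ref{cor:gauss}(i)}\label{app:gauss}

Let $Q$ denote the standard Gaussian tail function, and write $t=x-\delta/2$. Then $L=e^{\delta t}$
and $T=Q(|t|-\delta/2)$ for $t\ne0$, so $\sigma\asymp1+t^2$. Since $\beta=1/10$, we have $S\equiv0$
and $f(L)\asymp\phi(L-1)$. For $s\ge0$,
\[
\phi(e^{-s}-1)\le s^2,\qquad \phi(e^s-1)=(e^s-1)^2e^{-s}\asymp\frac{s^2e^s}{1+s^2}.
\]
Define $H(t)=e^{\delta t}/(\delta^{-2}+t^2)$ for $t\ge0$. This function is nondecreasing, it satisfies
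$H(0)=\delta^2$, and $H(t+a)\le e^{\delta a}H(t)$ for $a\ge0$. The estimates above show that:
\begin{itemize}
\item the efficiency at $t$ is $O(H(\max\{t,0\}))$, and it is $\asymp H(t)$ for $t\ge1$;
\item $dG\asymp(1-e^{-\delta t})^2dp$ on $\{t>0\}$.
\end{itemize}
Let $t_n=\sqrt{2\log n}$, so that $M(n)\asymp1/H(t_n)$. Let $a\ge2$ be a large absolute constant.

\paragraph{Lower bound}
Take $\lambda=C\,H(t_n+a)\lesssim H(t_n)$. Only points with $t>t_n+a$ have efficiency at least
$\lambda$. Hence
\[
\Gamma(\lambda)\le Q(t_n+a-1/2)\le e^{-(a-1/2)^2/2}/n .
\]
For large $a$, Corollary~\ref{cor:finite} gives $\IC(n)\gtrsim1/H(t_n)$.

\paragraph{Upper bound}
By Corollary~\ref{cor:finite}, it suffices to find $u\ge1$ such that $H(u)\gtrsim H(t_n)$ and
$n\,G\{t\ge u\}$ exceeds a prescribed absolute constant.

If $\delta t_n\le2a$, take $u=1$. Then $H(u)\ge\delta^2\ge e^{-2a}H(t_n)$. Also,
$G\{t\ge1\}\gtrsim\delta^2$, which suffices because $n\ge C\delta^{-2}$.

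If $\delta t_n>2a$, take $u=t_n-a$. Then $H(u)\ge e^{-a}H(t_n)$ and $\delta u\ge a$. Since $t_n>2a$,
\[
G\{t\ge u\}\gtrsim Q(u)\gtrsim e^{-(t_n-a+1)^2/2}\ge\frac{e^{(a-1)t_n/2}}n\ge\frac{e^{a(a-1)}}n,
\]
with implied constants that do not depend on $a$. This suffices for large $a$. \qed

\section{Auxiliary details}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
From $h(u)=\int_1^u\frac{v-1}v\,dv$ and $\log u\ge1-1/u$, we get
\[
\frac{(u-1)^2}{2\max\{1,u\}}\le h(u)\le\frac{(u-1)^2}u .
\]
Since $\bar\ell-1=(\ell-1)/(1+\beta)$, the left inequality gives
$f(\ell)\ge\frac12\phi(\bar\ell-1)\ge\phi(\ell-1)/2.42$.

For the upper bounds, there are three cases.
\begin{itemize}
\item If $\ell\ge1$, the right inequality gives $f(\ell)\le\phi(\bar\ell-1)\le\phi(\ell-1)$.
\item If $\ell<1$ and $\ell+\beta\ge1/10$, then $\bar\ell\ge1/11$. So
$f(\ell)\le11(\ell-1)^2\le22\phi(\ell-1)$.
\item If $\ell+\beta<1/10$, then $f(\ell)\le\log(1/\bar\ell)\le\psi(\ell)+\log11$. Here
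$\phi(\ell-1)\ge0.42$, so $\log11\le22\phi(\ell-1)$.\qedhere
\end{itemize}
\end{proof}

\end{document}
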